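\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hspace{\stretch{1}}$\square$\medskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rA}{\mathcal{A}}
\newcommand{\rE}{\mathcal{E}}
\newcommand{\rF}{\mathcal{F}}
\newcommand{\rG}{\mathcal{G}}
\newcommand{\rH}{\mathcal{H}}
\newcommand{\rM}{\mathcal{M}}
\newcommand{\rN}{\mathcal{N}}
\newcommand{\rP}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Complex Normal Martingales\\ and the Chaotic Representation of Filtrations}
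\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A filtration is a probabilistic interpretation of the bosonic Fock space when one of its normal martingales has the chaotic representation property. An obvious necessary condition is that some normal martingale has the predictable representation property. For real martingales this condition is not sufficient, even in the continuous case, as the non-Brownian filtrations of Dubins, Feldman, Smorodinsky and Tsirelson show. We prove that for complex martingales it is sufficient, in every dimension and with or without jumps, as soon as the filtration contains a Brownian motion. More precisely, a generic predictable unitary transform of the given martingale has the chaotic representation property. In particular, a filtration admits a continuous complex normal martingale with the chaotic representation property if and only if it admits a Brownian motion with the predictable representation property. This covers Walsh's Brownian motion and all the laws equivalent to the Wiener measure. We finally construct a pure jump filtration which shows that the Brownian motion cannot be removed from the hypotheses.
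\end{abstract}

\tableofcontents

\section{Introduction and Motivations}

\subsection{Generalities}

Attal, Deschamps and Pellegrini introduced complex obtuse random walks in \cite{ADP} in order to understand when a quantum bath acts as a classical noise. These walks converge to normal martingales in $\CC^N$ whose structure equations have constant coefficients. The limits are unitary images of the real martingales of \cite{AE}, which are made of Brownian motions and Poisson processes. What makes them relevant for a quantum bath is the \emph{chaotic representation property} (CRP): their iterated integrals span the whole $L^2$ space. This identifies $L^2$ with the Fock space, which is the state space of the bath, and turns the classical noise into a complete family of commuting observables of the bath (cf.\ \cite{Mey}).

The general problem behind this work is to find all the classical noises which sit in the Fock space in this way. In probabilistic terms: \emph{which filtrations admit a normal martingale with the CRP?}

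The CRP is known for a number of explicit families. Beyond the Brownian motion and the Poisson process, there are the Az\'ema martingales with parameter in $[-2,0]$, treated by \'Emery \cite{Em89}, further solutions of structure equations (\cite{Em91}, \cite{AB}), and the martingales of Dunkl processes \cite{GY}. Di Tella and Engelbert \cite{DE} give a general criterion, for families of martingales which are stable under compensated covariation and whose polynomials are dense. All these results rest on a special structure of the martingale.

The CRP implies the \emph{predictable representation property} (PRP), which is much more common. For real martingales the gap between the two is wide. \'Emery \cite{Em96} constructed a normal martingale with the PRP and without the CRP. One may hope to repair this by choosing another martingale in the same filtration. In the continuous case, by L\'evy's theorem, this is the question of Stroock and Yor \cite{SY}: if a Brownian motion has the PRP in a filtration, is that filtration generated by some Brownian motion? The answer is negative. Dubins, Feldman, Smorodinsky and Tsirelson \cite{DFST} gave a counterexample by an equivalent change of the Wiener measure, and Tsirelson \cite{Tsi} showed that Walsh's Brownian motion is another one.

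\smallskip
The main result of this article (Theorem \ref{T:main}) is that the gap closes for the complex normal martingales of \cite{ADP}.

\begin{quote}
\emph{Let $X$ be a normal martingale in $\CC^N$ with the PRP, in a filtration which contains a Brownian motion. Then $\int U\,dX$ has the CRP for a generic predictable process $U$ of unitary matrices.}
\end{quote}

Nothing else is assumed on $X$: no structure equation, no Markov property, no moment beyond the second. Among the filtrations which contain a Brownian motion, the PRP is thus necessary and sufficient for being a probabilistic interpretation of the Fock space. In its chaotic form, the question of Stroock and Yor has a positive answer over $\CC$. Every filtration with the PRP satisfies our hypotheses after one independent Brownian motion is added to it, and we show that without this addition the conclusion may fail.

The proof is by Baire category. It does not decide whether a given martingale has the CRP, and we do not characterize the pure jump filtrations for which the conclusion holds.

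\subsection{Examples}\label{SS:ex}

Let $W$ be Walsh's Brownian motion on the three half-lines of $\CC$ through the cube roots of unity, with equal weights. The martingale part $B$ of $|W|$ is a Brownian motion with the PRP in the filtration of $W$ \cite{BPY}. The real normal martingales of this filtration are the integrals of predictable signs with respect to $B$. They are Brownian motions, and by \cite{Tsi} none of them generates the filtration. Hence none of them has the CRP.

The complex normal martingales of the filtration are the processes
$$
Z_t=\int_0^t e^{i\theta_s}\,dB_s\,,
$$
with $\theta$ real and predictable. In the language of \cite{ADP} their 3-tensor vanishes, and they are described by the process $\Lambda=e^{2i\theta}$, which is no longer constant. We shall see that most of them have the CRP.

Here is what the phases bring. For a real constant $K$, the stochastic exponential $F=\rE(iKZ)_T$ is a sum of iterated integrals of $Z$, and
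$$
|F|^2=e^{K^2T}\;\rE\Big(-2K\int_0^\cdot\sin\theta_s\,dB_s\Big)_T\,.
$$
When $K$ is large, a very small phase $\theta$ produces any bounded integrand in the right hand side. By the PRP, we can thus give an essentially arbitrary \emph{modulus} to an element of the chaos, while hardly changing $Z$. The phase of $F$ is out of control, but it is known at time $T$, and it can be cancelled in the next increment of $Z$. This second operation changes $Z$ a lot. We only need to perform it on a small set of times, because an iterated integral of high order is unlikely to avoid such a set.

In quantum optics, $\theta$ is the phase of the local oscillator in a homodyne detection. Adaptive choices of that phase were studied by Wiseman \cite{Wis}, and the matrix $\Lambda$ parametrizes the diffusive quantum trajectories of \cite{WD}. We borrow from that subject the use of coherent states of large amplitude and of their even superpositions. No result from it is needed.

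\subsection{Structure of the Article}

Section 2 sets up the chaos of a complex normal martingale, the space of all normal martingales of a filtration, and the link with the Fock space. In Section 3 we prove that a small perturbation of any martingale of this space gives a prescribed modulus to an element of its chaos. In Section 4 we correct the phases and prove the main theorem; we then characterize the continuous case. Section 5 contains applications and the pure jump counterexample.

\section{Normal Martingales and their Chaos}

\subsection{Predictable and Chaotic Representations}

Throughout, $(\Omega,\rF,(\rF_t)_{t\geq0},\PP)$ satisfies the usual conditions, $\rF=\bigvee_t\rF_t$, and the complex space $L^2=L^2(\Omega,\rF,\PP)$ is separable. Its norm is denoted by $\|\cdot\|$. Martingales and Brownian motions are relative to $(\rF_t)$, and Brownian motions are real. We use standard stochastic calculus as in \cite{Pro}.

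We fix $1\leq N\leq\infty$, with $\CC^\infty=\ell^2$. Integrands are row vectors, on which operators act from the right. The canonical basis is $(e_j)$ and the norm is $|\cdot|$.

\begin{definition}
A \emph{normal martingale in $\CC^N$} is a family $Z=(Z^j)$ of $N$ complex martingales, null at $0$, with $Z^j_t\in L^2$ and $\langle\overline{Z^i},Z^j\rangle_t=\delta_{ij}\,t$. It has the \emph{PRP} if every $\psi\in L^2$ can be written
$$
\psi=\EE[\psi]+\int_0^\infty u_t\,dZ_t\,,\qquad u\,dZ=\sum_j u_j\,dZ^j\,,
$$
with $u$ predictable and $\EE\int_0^\infty|u_t|^2dt<\infty$.
\end{definition}

The PRP forces $\rF_0$ to be trivial and all angle brackets to be absolutely continuous.

A \emph{grid} is a sequence $0=t_0<\dots<t_m$. Its \emph{cells} are the intervals $I_k=(t_{k-1},t_k]$, and we put $\Delta_kZ^j=Z^j_{t_k}-Z^j_{t_{k-1}}$. A \emph{word} of length $n\geq0$ is a sequence $\w=((k_1,j_1),\dots,(k_n,j_n))$ with $k_1<\dots<k_n$. Its \emph{monomial} is
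$$
Q_\w(Z)=\Delta_{k_1}Z^{j_1}\cdots\Delta_{k_n}Z^{j_n}\,.
$$
A variable $g\in L^2$ \emph{precedes} $\w$ if it is $\rF_{t_{k_1-1}}$-measurable. When a grid is refined, each monomial becomes a sum of monomials of the same length.

\begin{definition}
Let $\rH_{s,t}(Z)$ be the closed span of the constants and of the monomials, on all grids, whose cells lie in $(s,t]$. We put $\rH_t(Z)=\rH_{0,t}(Z)$, and $\rH(Z)=\rH_{0,\infty}(Z)$ is the \emph{chaos} of $Z$. The martingale $Z$ has the \emph{CRP} if $\rH(Z)=L^2$.
\end{definition}

Rectangles are total in the $L^2$ space of a simplex. Hence $\rH_{s,t}(Z)$ is also the closed span of the iterated integrals of deterministic functions over $(s,t]$, and this is the usual definition of the CRP.

\begin{lemma}\label{L:orth}
Let $Z$ be a normal martingale.

\smallskip\noindent
1) Let $\w\neq\w'$ be words on the same grid, preceded by $g$ and $g'$. Assume that they have the same length, or that $\w'$ is shorter and $g'$ is constant. Then $gQ_\w(Z)$ and $g'Q_{\w'}(Z)$ are orthogonal.

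\smallskip\noindent
2) If $G\in\rH_{s,t}(Z)$, then $\EE[\,|G|^2\,|\,\rF_s]=\|G\|^2$. In particular $\|FG\|=\|F\|\,\|G\|$ for $F\in L^2(\rF_s)$, and $\rH_{r,s}(Z)\,\rH_{s,t}(Z)\subset\rH_{r,t}(Z)$.

\smallskip\noindent
3) If $\psi\in L^2(\rF_t)$, then $\dist(\psi,\rH(Z))=\dist(\psi,\rH_t(Z))$.
\end{lemma}
\begin{proof}
1) Compute the scalar product by conditioning from the right. Each common final letter gives the deterministic factor $|I_k|$. When these letters are removed, either the two words end with different letters, or $\w'$ is exhausted and $\w$ is not. In both cases the next conditioning gives $0$.

2) The same computation, conditionally on $\rF_s$, shows that the monomials of one grid in $(s,t]$ are conditionally orthogonal, with deterministic conditional norms. This gives the claims for finite sums, and they extend by continuity.

3) On a grid containing $t$, the conditional expectation given $\rF_t$ either fixes a monomial or kills it. So it maps $\rH(Z)$ onto $\rH_t(Z)$.
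\end{proof}

Monomials are stochastic integrals, so the CRP implies the PRP. By 3) it also implies $L^2(\rF_t)=\rH_t(Z)$, so that $Z$ generates the filtration.

\subsection{Changes of Gauge}

Let $X$ be a normal martingale in $\CC^N$ with the PRP. We denote by $\rN$ the set of all normal martingales in $\CC^N$ with the PRP. Every $Z\in\rN$ is of the form
$$
Z^j=\int e_jU\,dX\,,\qquad\mbox{in short}\quad Z=\int U\,dX\,,
$$
where $U$ is predictable with orthonormal rows. As $X$ is in turn an integral with respect to $Z$, the operator $U$ is unitary $dt\otimes\PP$-almost everywhere. Conversely every predictable unitary process gives an element of $\rN$. We call $U$ the \emph{gauge} of $Z$.

The unitary group of $\CC^N$ is Polish for the strong operator topology. Let $\rho\leq1$ be a complete metric for it. For a Borel set $\rA\subset\RR^+$ and $Z,Z'\in\rN$ with gauges $U,U'$, put
$$
d_\rA(Z,Z')=\EE\int_\rA\rho(U_t,U'_t)\,e^{-t}\,dt\,,\qquad d=d_{\RR^+}\,.
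$$
Then $(\rN,d)$ is a complete metric space, in which convergence means convergence in measure of the gauges. This is the same as the convergence of each $Z^j_t$ in $L^2$, so the topology does not depend on the choice of $X$.

\begin{lemma}\label{L:cont}
1) Let $\w$ be a word whose cells lie in $\rA$, preceded by $G$. If $d_\rA(Z_r,Z)\to0$, then $GQ_\w(Z_r)\to GQ_\w(Z)$ in $L^2$.

\smallskip\noindent
2) For every open subset $O$ of $L^2$ and every $T\leq\infty$, the set of $Z\in\rN$ such that $\rH_T(Z)$ meets $O$ is open.
\end{lemma}
\begin{proof}
Let $I_k\subset\rA$ and let $G_r\to G$ in $L^2(\rF_{t_{k-1}})$. With $U_r$ the gauge of $Z_r$, we have
$$
\|G_r\Delta_kZ_r^j-G\Delta_kZ^j\|\leq|I_k|^{1/2}\|G_r-G\|+\Big(\EE\int_{I_k}|G|^2\,|e_j(U_r-U)|^2\,dt\Big)^{1/2}.
$$
This tends to $0$ by dominated convergence, and 1) follows by induction on the length. If $\rH_T(Z)$ meets $O$, then $O$ contains a finite combination of monomials. So 2) follows from 1).
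\end{proof}

Small perturbations of a gauge will be made with the following rotations.

\begin{lemma}\label{L:rot}
To each pair of unit vectors $v,v'$ of $\CC^N$ one can associate, in a Borel way, a unitary operator $V(v,v')$ which maps $v$ to $v'$ and such that $V(v,v')-I$ has operator norm $|v-v'|$.
\end{lemma}
\begin{proof}
If $v'=cv$, multiply the line $\CC v$ by $c$ and fix its orthogonal space. Otherwise write $v'=cv+sz$, with $s>0$ and $z$ a unit vector orthogonal to $v$. Map $v$ to $cv+sz$ and $z$ to $-sv+\overline c\,z$, and fix the vectors orthogonal to both. On the plane of $v$ and $z$, the operator $V-I$ is $(|c-1|^2+s^2)^{1/2}=|v-v'|$ times a unitary operator.
\end{proof}

\subsection{Probabilistic Interpretations of the Fock Space}

Let $\Phi=\Gamma_s(L^2(\RR^+;\CC^N))$ be the symmetric Fock space, with its vacuum $e_\emptyset$ and its factorizations $\Phi=\Phi_{t]}\otimes\Phi_{(t}$ (cf.\ \cite{Mey}). The space $\Phi_{t]}$ is identified with $\Phi_{t]}\otimes e_\emptyset$, and likewise for $\Phi_{(t}$. We write $\rM_F$ for the operator of multiplication by $F$.

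\begin{definition}
The filtration is a \emph{probabilistic interpretation of $\Phi$} if there is a unitary operator $J:\Phi\to L^2$ with $Je_\emptyset=1$, such that for every $t$ we have $J\Phi_{t]}=L^2(\rF_t)$ and the operators $J^*\rM_FJ$, $F\in L^\infty(\rF_t)$, are of the form $A\otimes I$.
\end{definition}

In that case $L^\infty(\rF_t)$ is a maximal abelian algebra of observables of the part of the bath located before time $t$. The following classical remark connects this with the CRP.

\begin{proposition}\label{P:fock}
The filtration is a probabilistic interpretation of $\Phi$ if and only if it admits a normal martingale in $\CC^N$ with the CRP.
\end{proposition}
\begin{proof}
If $Z$ has the CRP, let $J$ be given by the iterated integrals of $Z$. It satisfies $J\Phi_{t]}=L^2(\rF_t)$ and
\begin{equation}\label{E:fact}
J(f\otimes g)=J(f)\,J(g)\,,\qquad f\in\Phi_{t]}\,,\ g\in\Phi_{(t}\,.
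\end{equation}
Multiplication by $F\in L^\infty(\rF_t)$ then only acts on the first factor.

Conversely, let $J$ be as in the definition. If $J^*\rM_FJ=A\otimes I$, then $Ae_\emptyset=J^*F$. This gives (\ref{E:fact}) when $J(f)$ is bounded, hence always by density. The processes $Z^j_t=J(\ind_{[0,t]}e_j)$ are martingales, since $J$ carries the projector onto $\Phi_{t]}$ to the conditional expectation. For $s<t$ and $F\in L^\infty(\rF_s)$, the identity (\ref{E:fact}) gives
$$
\EE\big[F\,\overline{(Z^i_t-Z^i_s)}\,(Z^j_t-Z^j_s)\big]=\EE[F]\,\delta_{ij}\,(t-s)\,,
$$
so $Z$ is normal. By (\ref{E:fact}) again, the monomials of $Z$ are the images of a total subset of $\Phi$.
\end{proof}

\section{Prescribing the Modulus}

In this section, and up to Theorem \ref{T:main}, we assume that $\rN$ is not empty and that the filtration contains a Brownian motion $B$. By the PRP we have $B=\int v\,dX$ for a predictable unit vector $v$. Replacing $X$ by $\int V(e_1,v)\,dX$, we may and do assume that
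$$
X^1=B\,.
$$
If a real martingale is written $M=\int\sigma\,dX$, then $\langle M,M\rangle=\int|\sigma|^2dt$ and $\langle M,B\rangle=\int\sigma_1\,dt$. In particular the first coordinate $\sigma_1$ is real.

\subsection{Square Roots of Densities}

The first lemma is the multiplicative decomposition which defines Hellinger processes (cf.\ \cite{JS}, Chapter IV), in the case we need.

\begin{lemma}\label{L:sqrt}
Let $\varphi\in L^2(\rF_T)$ be bounded above and below by positive constants, with $\|\varphi\|=1$. There exist a real square integrable martingale $M$, null at $0$, and a constant $c>0$, such that the jumps of $M$ are at least $-1+2c$ and
$$
\varphi=\rE(M)_T\,\exp\big(-\tfrac12\langle M,M\rangle_T\big)\,.
$$
\end{lemma}
\begin{proof}
Put $m_t=\EE[\varphi^2\,|\,\rF_t]$ and $Y=\sqrt m$. This is a supermartingale, bounded above and below, with $Y_0=1$ and $Y_T=\varphi$. Let $Y=1+\widetilde M-\widetilde D$ be its Doob--Meyer decomposition; the martingale $\widetilde M$ is square integrable. The angle bracket of $m$ is continuous, so neither $m$ nor $Y$ jumps at predictable times. Hence $\widetilde D$ is continuous.

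Put $M=\int Y_-^{-1}d\widetilde M$ and $D=\int Y_-^{-1}d\widetilde D$. Then $Y=\rE(M)\,e^{-D}$, and $1+\Delta M=Y/Y_-$ is bounded below by a positive constant. Finally $m=\rE(2M+[M,M]-2D)$ is a positive martingale. Therefore $[M,M]-2D$ is a local martingale, that is, $2D=\langle M,M\rangle$.
\end{proof}

\subsection{A Switch in the Chaos}

In Subsection \ref{SS:ex} we used the integrand $iK$ against a martingale close to $B$. Near a general $Z\in\rN$, the direction of $B$ is a random vector, whereas the coefficients of a chaos expansion have to be deterministic. We need a vector which belongs to the chaos and which can be made to point, with high probability, in a direction chosen from the past.

Let $b_1,\dots,b_L$ be unit vectors of $\CC^N$ with finitely many non-zero coordinates. Let $\gamma_1,\dots,\gamma_L$ be independent standard Gaussian variables. For $R>0$ and $1\leq l\leq L$, put
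\begin{equation}\label{E:alpha}
\alpha^{[l]}=iR\Big(\cos(R\gamma_l)\,b_l+e^{-R^2}\sum_{l'\neq l}\cosh(R\gamma_{l'})\,b_{l'}\Big)\,,
\end{equation}
and let $\varsigma^{[l]}=\pm1$ be the sign of $\cos(R\gamma_l)$.

\begin{lemma}\label{L:switch}
1) The vector $\alpha^{[l]}$ has moments of all orders, and $\kappa=\EE|\alpha^{[l]}|^2$ does not depend on $l$.

\smallskip\noindent
2) As $R\to\infty$ we have, in probability,
$$
|\alpha^{[l]}|\to\infty\qquad\mbox{and}\qquad\frac{\alpha^{[l]}}{|\alpha^{[l]}|}-i\varsigma^{[l]}b_l\to0\,.
$$

\noindent
3) Cut an interval $(s,t]$ into $L$ equal slots, and take for $\gamma_1,\dots,\gamma_L$ the normalized increments of $B$ on them. Let $\ell$ be an $\rF_s$-measurable index. If the gauge of $Z'\in\rN$ is $iI$ on the slot $\ell$ and $I$ on the other slots, then the coordinates of $\alpha^{[\ell]}$ belong to $\rH_{s,t}(Z')$.
\end{lemma}
\begin{proof}
1) The variables $\cos(R\gamma_1)$ and $e^{-R^2}\cosh(R\gamma_1)$ have the same mean $e^{-R^2/2}$ and the same second moment $(1+e^{-2R^2})/2$.

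2) The terms $e^{-R^2}\cosh(R\gamma_{l'})$ tend to $0$ almost surely. The angle $R\gamma_l$ becomes uniform modulo $2\pi$, so the variables $1/\cos(R\gamma_l)$ are bounded in probability.

3) Let $\tau$ be the length of a slot, and let $S_p$ be the $p$-fold iterated integral of the function $1$ with respect to $(Z')^1$ over the slot $l$. The series
$$
\xi_l=e^{-R^2/2}\sum_{p\ \mathrm{even}}(R/\sqrt\tau\,)^p\,S_p
$$
converges in $L^2$, and its sum belongs to $\rH_{s,t}(Z')$. On the slot we have $d(Z')^1=h\,dB$, where $h\in\{1,i\}$ is $\rF_s$-measurable. The generating function of the Hermite polynomials gives
$$
\xi_l=e^{-R^2/2}\,e^{-R^2h^2/2}\cosh(Rh\gamma_l)\,.
$$
This is $\cos(R\gamma_l)$ if $h=i$, and $e^{-R^2}\cosh(R\gamma_l)$ if $h=1$. Hence $\alpha^{[\ell]}=iR\sum_l\xi_l\,b_l$.
\end{proof}

\subsection{The Approximation Result}

\begin{proposition}\label{P:mod}
Let $Z\in\rN$, let $\varphi\in L^2(\rF_T)$ be non-negative, and let $\e>0$. There exist $Z'\in\rN$, with the same gauge as $Z$ after time $T$, and $F\in\rH_T(Z')$, such that
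$$
d(Z,Z')<\e\qquad\mbox{and}\qquad\big\|\,|F|-\varphi\,\big\|<\e\,.
$$
\end{proposition}
\begin{proof}
The case $T=0$ is trivial. By approximation and scaling we may assume that $\varphi$ is as in Lemma \ref{L:sqrt}. Let $M=\int\sigma\,dX$ and $c$ be given by that lemma. Let $U$ be the gauge of $Z$, and put $b=e_1U^*$, so that $bU=e_1$.

For each integer $r\geq2$ we construct a martingale $Z'$ and a variable $F\in\rH_T(Z')$. We shall prove that $Z'\to Z$ and that $|F|/\|F\|\to\varphi$ in $L^2$ as $r\to\infty$. The dependence on $r$ is left implicit.

\medskip
\emph{First step: the parameters.} Simple predictable processes are dense. So we can choose a process $\beta$ such that
$$
\EE\int_0^T|b_t-\beta_t|^2\,dt<1/r\,,
$$
which takes finitely many values $b_1,\dots,b_L$ as above, and which on each cell of some dyadic grid of $[0,T]$ is constant and measurable at the left end of the cell. By Lemma \ref{L:switch} we then choose $R$ such that, for every $l$, the event
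\begin{equation}\label{E:good}
|\alpha^{[l]}|\geq r\,,\qquad\Big|\frac{\alpha^{[l]}}{|\alpha^{[l]}|}-i\varsigma^{[l]}b_l\Big|\leq\frac1r
\end{equation}
has probability at least $1-1/r$. Put $c_r=1+\max_l\EE|\alpha^{[l]}|^4$. We finally refine the grid into $n$ cells $I_k$ of equal length $\delta=T/n$, with
\begin{equation}\label{E:mesh}
c_r\,\delta\leq1/r\,.
\end{equation}
Each cell $I_k$ is cut into a \emph{head} of length $\delta/r$, followed by a \emph{body} $J_k$ of length $\delta'=\delta-\delta/r$. Let $\ell(k)$ be the $\rF_{t_{k-1}}$-measurable index such that $\beta=b_{\ell(k)}$ on $I_k$.

\medskip
\emph{Second step: the new gauge.} On the head of $I_k$ we define $U'$ as in Lemma \ref{L:switch}, 3), with the index $\ell(k)$. This gives a vector $\alpha_k$ and a sign $\varsigma_k$, both known at the end of the head. Given $\rF_{t_{k-1}}$, they have the law of $(\alpha^{[l]},\varsigma^{[l]})$ for $l=\ell(k)$. For $t\in J_k$ we put
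$$
\sigma'_t=\sigma_t\,\ind_{\{|\sigma_t|\leq|\alpha_k|\}}\,,\qquad
\nu_t=\varsigma_k\big(|\alpha_k|^2-|\sigma'_t|^2\big)^{1/2},\qquad
a_t=\sigma'_t+i\nu_t\,e_1\,.
$$
On the heads we put $\sigma'=0$ and $\nu=0$. The first coordinate of $\sigma'$ is real, so $|a_t|=|\alpha_k|$ on $J_k$. We can therefore define
$$
U'_t=U_tV_t\,,\qquad V_t=V\Big(\frac{\alpha_kU_t}{|\alpha_k|},\frac{a_t}{|\alpha_k|}\Big)\,,\qquad t\in J_k\,,
$$
with $V_t=I$ if $\alpha_k=0$. In this way
\begin{equation}\label{E:steer}
\alpha_kU'_t=a_t\qquad\mbox{on }J_k\,.
\end{equation}
After time $T$ we put $U'=U$. This defines a predictable gauge, hence a martingale $Z'\in\rN$.

Let us discard the heads, and the bodies on which $(\alpha_k,\varsigma_k)$ fails (\ref{E:good}). The discarded set has $dt\otimes\PP$-measure at most $2T/r$. Outside this set, we compare both arguments of $V$ with $i\varsigma_ke_1=i\varsigma_kb_tU_t$. As $|a_t-i\varsigma_k|\alpha_k|e_1|\leq2|\sigma_t|$, Lemma \ref{L:rot} shows that the operator norm of $V_t-I$ is at most
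$$
\frac1r+|b_t-\beta_t|+\frac{2|\sigma_t|}r\,.
$$
Hence $U'\to U$ in measure, that is, $Z'\to Z$. Outside the same set we have $\sigma'=\sigma$ whenever $|\sigma|\leq r$. Since $|\sigma'|\leq|\sigma|$, dominated convergence gives
\begin{equation}\label{E:sigma}
\EE\int_0^T|\sigma'_t-\sigma_t|^2\,dt\to0\,.
\end{equation}

\medskip
\emph{Third step: the element of the chaos.} Put
$$
F=\prod_{k=1}^n\Big(1+\int_{J_k}\alpha_k\,dZ'\Big)\,.
$$
The integral is a finite sum of products of a coordinate of $\alpha_k$ by an increment of $Z'$ over $J_k$. By Lemmas \ref{L:switch} and \ref{L:orth}, the $k$-th factor belongs to $\rH_{t_{k-1},t_k}(Z')$ and its squared norm is $1+\kappa\delta'$. Therefore
$$
F\in\rH_T(Z')\,,\qquad\|F\|^2=(1+\kappa\delta')^n\,.
$$
By (\ref{E:steer}) we also have
$$
F=\prod_{k=1}^n(1+x_k+iy_k)\,,\qquad x_k=\int_{I_k}\sigma'\,dX\,,\quad y_k=\int_{I_k}\nu\,dB\,.
$$
Here $y_k$ is real. So is $x_k$, which is the integral of an indicator function with respect to $M$.

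\medskip
\emph{Fourth step: the modulus of $F$.} From now on, limits are in probability, and $K$ denotes constants which do not depend on $r$.

We start with the $y_k$. As $|\nu|\leq|\alpha_k|$ on $I_k$, Burkholder's inequality gives $\EE[y_k^4]\leq Kc_r\delta^2$. Thus $\sum_ky_k^4\to0$ by (\ref{E:mesh}). The two sums
$$
\sum_k\Big(y_k^2-\int_{I_k}\nu^2dt\Big)\qquad\mbox{and}\qquad\sum_k\big(|\alpha_k|^2-\kappa\big)\,\delta'
$$
are sums of martingale differences, with variance at most $Kc_r\delta$. So they tend to $0$. Moreover
$$
\int_0^T\nu^2dt=\sum_k|\alpha_k|^2\,\delta'-\int_0^T|\sigma'|^2dt\,,\qquad
\big|\log\|F\|^2-n\kappa\delta'\big|\leq n\kappa^2\delta^2\leq Tc_r\delta\,.
$$
Together with (\ref{E:sigma}), this proves
\begin{equation}\label{E:y}
\sum_ky_k^2-\log\|F\|^2\ \to\ -\langle M,M\rangle_T\,.
\end{equation}

We turn to the $x_k$, which we compare with $\widehat x_k=M_{t_k}-M_{t_{k-1}}$. By (\ref{E:sigma}), both $\sum_k(x_k-\widehat x_k)$ and $\sum_k(x_k-\widehat x_k)^2$ tend to $0$. The sums $\sum_kx_k^2$ and $\sum_k\widehat x_k^{\,2}$ are bounded in $L^1$. The paths of $M$ are c\`adl\`ag with jumps at least $-1+2c$, and the mesh tends to $0$. So, with probability tending to $1$, all the $x_k$ and $\widehat x_k$ are at least $-1+c$. We work on this event. On $[-1+c,\infty)$, the derivative of $\log(1+x)-x$ is bounded by $|x|/c$. The Cauchy--Schwarz inequality then gives
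$$
\sum_k\log(1+x_k)-\sum_k\log(1+\widehat x_k)\to0\,.
$$
For any semimartingale null at $0$, the products $\prod_k(1+\widehat x_k)$ along grids whose mesh tends to $0$ converge in probability to the stochastic exponential (\cite{Pro}, Chapter V). Hence
\begin{equation}\label{E:x}
\sum_k\log(1+x_k)\ \to\ \log\rE(M)_T\,.
\end{equation}

Finally, for $x\geq-1+c$ and $y$ real, we have
$$
\big|\log|1+x+iy|^2-2\log(1+x)-y^2\big|=\Big|\log\Big(1+\frac{y^2}{(1+x)^2}\Big)-y^2\Big|\leq K\,(y^4+|x|\,y^2)\,.
$$
The sum of these errors over $k$ tends to $0$, because $\sum_ky_k^4\to0$ and $\sum_kx_k^2$ is bounded in probability. With (\ref{E:y}) and (\ref{E:x}) we obtain
$$
\log\frac{|F|^2}{\|F\|^2}\ \to\ 2\log\rE(M)_T-\langle M,M\rangle_T=2\log\varphi\,.
$$
Thus $|F|/\|F\|\to\varphi$ in probability. All these variables have norm $1$, so the convergence holds in $L^2$. For $r$ large, $Z'$ and $F/\|F\|$ have the required properties.
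\end{proof}

\section{The Chaotic Representation Theorem}

\subsection{Correcting the Phases}

We now allow arbitrary changes of the gauge on a set of times $\rA$, and only small changes elsewhere. This brings into the chaos the variables which end with an increment taken in $\rA$.

\begin{proposition}\label{P:phase}
Let $Z\in\rN$ and let $\rA$ be a union of cells of a grid. Consider finitely many variables of the form
$$
G=g\,\Delta_kZ^j\,,\qquad I_k\subset\rA\,,\quad g\in L^2(\rF_{t_{k-1}})\,.
$$
For every $\eta>0$ there exists $Z'\in\rN$ such that $d_{\rA^c}(Z,Z')<\eta$ and $\dist(G,\rH(Z'))<\eta$ for all these variables.
\end{proposition}
\begin{proof}
By approximation and linearity, it is enough to treat finitely many variables $\ind_C\,\Delta_kZ^j$, where for each $k$ the event $C$ runs over a finite partition $\rP_k\subset\rF_{t_{k-1}}$.

We treat the cells of $\rA$ from left to right. When we reach $I_k$, we assume that we have a martingale $Y\in\rN$ such that:

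\smallskip\noindent
(a) $Y$ has the same gauge as $Z$ after time $t_{k-1}$;

\smallskip\noindent
(b) $d_{\rA^c}(Z,Y)<\eta$, and $\dist(G,\rH(Y))<\eta$ for the variables $G$ of the earlier cells.

\smallskip\noindent
For the first cell we take $Y=Z$. By Lemma \ref{L:cont}, condition (b) is open in $Y$. So is, for each $C\in\rP_k$, the condition

\smallskip\noindent
(c) there exists $F_C\in\rH_{t_{k-1}}(Y)$ with $\big\|\,|F_C|-\ind_C\big\|<\eta\,|I_k|^{-1/2}$.

\smallskip\noindent
We apply Proposition \ref{P:mod} with $T=t_{k-1}$ and $\varphi=\ind_C$, for each $C\in\rP_k$ in turn. Each time, we take the perturbation so small that the open conditions already obtained are preserved. We end up with a martingale, still denoted by $Y$, which satisfies (a), (b), and (c) for all $C\in\rP_k$.

Let $\chi$ be the $\rF_{t_{k-1}}$-measurable variable of modulus $1$ which equals $|F_C|/F_C$ on each $C$, with $0/0=1$. Then $|\chi F_C-\ind_C|=\big|\,|F_C|-\ind_C\big|$ everywhere. We obtain $Y'$ by multiplying the gauge of $Y$ by $\chi$ on $I_k$.

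This changes neither the gauge outside $\rA$ nor the space $\rH_{t_{k-1}}$. So (b) remains true for $Y'$, by Lemma \ref{L:orth}, 3). Furthermore, by (a), the variable
$$
F_C\,\Delta_k(Y')^j=\chi F_C\,\Delta_kZ^j
$$
belongs to $\rH(Y')$. Its distance to $\ind_C\,\Delta_kZ^j$ is $|I_k|^{1/2}\|\chi F_C-\ind_C\|<\eta$. As $Y'$ has the same gauge as $Z$ after time $t_k$, we can pass to the next cell of $\rA$.
\end{proof}

\subsection{A Small Set of Times is Enough}

The next lemma says that whatever is missing from the chaos can be reached through a deterministic set of times of small measure.

\begin{lemma}\label{L:catch}
Let $Z\in\rN$, $\psi\in L^2$ and $0<\e<1$. There exist a grid, a union of cells $\rA$ with $\int_\rA e^{-t}dt<\e$, and a variable $\psi'$ with $\|\psi-\psi'\|<\e$, such that $\psi'$ is a finite sum of terms $GQ_\w(Z)$ of the following kind.

\smallskip\noindent
-- The word $\w$, which may be empty, has no cell in $\rA$.

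\smallskip\noindent
-- Either $G$ is constant, or $G=g\,\Delta_kZ^j$, where $I_k\subset\rA$ lies before the cells of $\w$ and $g\in L^2(\rF_{t_{k-1}})$.
\end{lemma}
\begin{proof}
Let us first check that, for each $n\geq1$, the following sums are dense in $L^2$:
\begin{equation}\label{E:exp}
\psi_n=\sum_\w g_\w\,Q_\w(Z)\,.
\end{equation}
Here $\w$ runs over finitely many distinct words of length at most $n$ on one grid, $g_\w$ precedes $\w$, and $g_\w$ is constant if the length of $\w$ is less than $n$.

For $n=1$ this follows from the PRP and the density of simple predictable processes. A variable of $L^2(\rF_s)$ is approximated in this way with cells in $(0,s]$. To pass from $n$ to $n+1$, apply this to the coefficients of the words of length $n$, control the errors by Lemma \ref{L:orth}, 2), and take a common refinement of the grids.

Put $\theta=\e/4$ and choose $n$ such that $3(1-\theta)^n(\|\psi\|+1)^2<\e^2/4$. Take a sum (\ref{E:exp}) with $\|\psi-\psi_n\|<\e/2$. Its terms are orthogonal, by Lemma \ref{L:orth}, 1).

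Now choose $\rA$ at random, keeping each cell independently with probability $\theta$. Let $\psi''$ be the sum of the terms of (\ref{E:exp}) whose word has length $n$ and has no cell in $\rA$. On average over the choice of $\rA$, the quantity $\int_\rA e^{-t}dt$ is at most $\theta$, and $\|\psi''\|^2$ is at most $(1-\theta)^n\|\psi_n\|^2$. By Markov's inequality, there is a choice of $\rA$ for which neither quantity exceeds three times that bound. For this choice we have $\int_\rA e^{-t}dt<\e$ and $\|\psi''\|<\e/2$.

Put $\psi'=\psi_n-\psi''$. A term of $\psi'$ whose word has no cell in $\rA$ has a constant coefficient. In any other term, we cut the word just after its last cell in $\rA$. This gives the required form.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{T:main}
Let $1\leq N\leq\infty$. Assume that the filtration contains a Brownian motion, and a normal martingale $X$ in $\CC^N$ with the PRP. Then the martingales with the CRP form a dense $G_\delta$ subset of $\rN$.

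In particular there exist predictable unitary processes $U$, arbitrarily close to the identity in measure, such that $\int U\,dX$ has the CRP.
\end{theorem}
\begin{proof}
For $\psi\in L^2$ and $\e_0>0$, the set
$$
O(\psi,\e_0)=\{Z\in\rN\,;\ \dist(\psi,\rH(Z))<\e_0\}
$$
is open, by Lemma \ref{L:cont}. Let us prove that it is dense.

Let $Z\in\rN$ and $0<\e<\min(1,\e_0/2)$. Take $\rA$ and $\psi'$ as in Lemma \ref{L:catch}. For $\eta>0$, let $Z_\eta$ be given by Proposition \ref{P:phase}, applied to the non-constant variables $G$ which occur in $\psi'$.

Consider a term $GQ_\w(Z)$ of $\psi'$. If $G=g\,\Delta_kZ^j$, then by Lemma \ref{L:orth}, 3) there is $G_\eta\in\rH_{t_k}(Z_\eta)$ with $\|G-G_\eta\|<\eta$. If $G$ is constant, put $G_\eta=G$. In both cases $G_\eta Q_\w(Z_\eta)$ belongs to $\rH(Z_\eta)$, and
$$
\|GQ_\w(Z)-G_\eta Q_\w(Z_\eta)\|\leq\|GQ_\w(Z)-GQ_\w(Z_\eta)\|+\eta\,\|Q_\w(Z)\|\,.
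$$
We have used that the norm of a monomial does not depend on the martingale. The cells of $\w$ lie in $\rA^c$ and $d_{\rA^c}(Z,Z_\eta)<\eta$. By Lemma \ref{L:cont}, the right hand side tends to $0$ with $\eta$.

For $\eta$ small enough we therefore have $\dist(\psi,\rH(Z_\eta))<2\e<\e_0$, and
$$
d(Z,Z_\eta)\leq d_{\rA^c}(Z,Z_\eta)+\int_\rA e^{-t}dt<2\e\,.
$$
As $\e$ can be taken arbitrarily small, $O(\psi,\e_0)$ is dense.

Let $(\psi_p)$ be a dense sequence in $L^2$. The set of martingales with the CRP is $\bigcap_{p,q\geq1}O(\psi_p,1/q)$. We conclude by Baire's theorem in the complete space $\rN$.
\end{proof}

\begin{corollary}\label{C:equiv}
For a filtration which contains a Brownian motion, the following assertions are equivalent.

\smallskip\noindent
1) Some normal martingale in $\CC^N$ has the PRP.

\smallskip\noindent
2) Some normal martingale in $\CC^N$ has the CRP.

\smallskip\noindent
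3) The filtration is a probabilistic interpretation of $\Gamma_s(L^2(\RR^+;\CC^N))$.

\smallskip\noindent
Any filtration which satisfies 1), once enlarged by an independent Brownian motion, satisfies the three assertions with $N+1$ in place of $N$.
\end{corollary}
\begin{proof}
The equivalence follows from Theorem \ref{T:main} and Proposition \ref{P:fock}.

For the last claim, let $X$ have the PRP and let $B'$ be the independent Brownian motion. Let $M$ and $M'$ be bounded martingales of the initial filtration and of the filtration of $B'$ respectively. They remain martingales in the enlarged filtration. Their angle bracket vanishes by independence, and so does $[M,M']$, since $M'$ is continuous. Integration by parts thus represents $M_\infty M'_\infty$ as a constant plus an integral with respect to $(B',X)$. These products are total in $L^2$, so $(B',X)$ has the PRP.
\end{proof}

\subsection{The Continuous Case}

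For continuous martingales no side condition remains, and the real and the complex theories can be compared exactly.

\begin{theorem}\label{T:cont}
Let $N<\infty$. A filtration admits a continuous normal martingale in $\CC^N$ with the CRP if and only if it admits an $N$-dimensional Brownian motion with the PRP.

It admits a real-valued such martingale if and only if it is generated by an $N$-dimensional Brownian motion.
\end{theorem}
\begin{proof}
If a Brownian motion has the PRP, then all the elements of $\rN$ are continuous, and Theorem \ref{T:main} applies.

Conversely, let $Z$ be continuous with the CRP, hence with the PRP. We return to a real martingale as in \cite{ADP}. The conjugate $\overline Z$ also belongs to $\rN$, so $Z=\int\Lambda\,d\overline Z$ with $\Lambda$ predictable and unitary. Conjugating this relation gives $\Lambda\overline\Lambda=I$, so $\Lambda$ is symmetric. Let $V$ be the principal square root of $\Lambda$. It is predictable and unitary. It is a polynomial in $\Lambda$, hence symmetric, so that $\overline V=V^{-1}$. The martingale $\int V^{-1}dZ$ belongs to $\rN$, and its conjugate is
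$$
\int V\,d\overline Z=\int V\Lambda^{-1}\,dZ=\int V^{-1}\,dZ\,.
$$
It is thus real and continuous. By L\'evy's theorem it is a Brownian motion.

The last assertion follows from L\'evy's theorem, the Wiener--It\^o decomposition, and the fact that a martingale with the CRP generates the filtration.
\end{proof}

\section{Examples}

\subsection{Back to Non-Brownian Filtrations}

Consider again Walsh's Brownian motion of Subsection \ref{SS:ex}. By Theorem \ref{T:main} there is a predictable phase $\theta$, as small as we wish in measure, such that the iterated integrals of $\int e^{i\theta}dB$ span the $L^2$ space of Walsh's process. This filtration is not Brownian, and yet it is a probabilistic interpretation of the Fock space $\Gamma_s(L^2(\RR^+))$.

Now let $\PP$ be any law equivalent to the Wiener measure. The Brownian motion given by Girsanov's theorem has the PRP in the canonical filtration under $\PP$. So this filtration always admits a continuous complex normal martingale with the CRP. This includes the laws of \cite{DFST}, under which it is not Brownian.

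Finally, let $X$ be a normal martingale in $\RR^N$ with the PRP, satisfying a structure equation. By \cite{AE}, its continuous part is the integral, with respect to $X$, of the projector onto the kernel of its 3-tensor. Assume that this kernel is almost everywhere non-zero. The integral of a predictable real unit vector of the kernel is then a Brownian motion. Hence Theorem \ref{T:main} applies, whatever the jumps of $X$ are in the other directions.

\subsection{A Pure Jump Filtration}

We end by showing that the Brownian motion is needed. The closest precedent is the counterexample of \cite{Em96}, which concerns one given martingale. Here the obstruction applies to all the normal martingales of the filtration.

\begin{theorem}\label{T:counter}
There exists a filtration in which a real normal martingale of finite variation has the PRP, and in which no normal martingale, real or complex, has the CRP.
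\end{theorem}
\begin{proof}
Let $\Pi$ be a Poisson random measure on $\RR$ with Lebesgue intensity, and let $(\rG_a)_{a\in\RR}$ be its completed natural filtration. The $\sigma$-field $\bigcap_a\rG_a$ is trivial, and every centered square integrable variable is a stochastic integral with respect to $\Pi(da)-da$.

For $n\geq1$ put $q_n=2^{n+5}$, and cut the interval $D_n=(\frac1{n+1},\frac1n]$ into $q_n$ equal intervals. Let $K_n$ be one of them, chosen uniformly as a function of the position of the last point of $\Pi$ before $-n-1$. Put
$$
\lambda_t=\frac1{|D_n|}\Big(\frac1{q_n}+(q_n-1)\,\ind_{K_n}(t)\Big)\quad\mbox{for }t\in D_n\,,\qquad\lambda_t=1\quad\mbox{for }t>1\,.
$$
We have $\int_{D_n}\lambda_t\,dt=1$. For $t\in D_n$ we have $\EE\sqrt{\lambda_t}\leq2\,(q_n|D_n|)^{-1/2}$, so that
\begin{equation}\label{E:small}
\int_0^1\big(\EE\sqrt{\lambda_t}\,\big)^2dt\leq\sum_{n\geq1}\frac4{q_n}=\frac18\,.
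\end{equation}

The clock $\tau_t=-1+\int_1^t\lambda_s\,ds$ is continuous and strictly increasing, with $\tau_{1/n}=-n$. For $t\in D_n$, the variable $\tau_t$ is $\rG_{-n-1}$-measurable and larger than $-n-1$, so it is a stopping time. Put $\rF_t=\rG_{\tau_t}$ for $t>0$, and let $\rF_0$ be trivial. The image $\Pi'$ of $\Pi$ under $\tau^{-1}$ has the predictable intensity $\lambda$ in this filtration. By time change,
$$
X_t=\int_0^t\lambda_s^{-1/2}\,\big(\Pi'(ds)-\lambda_s\,ds\big)
$$
is a real normal martingale with the PRP. Its expected total variation on an interval $I$ is $2\int_I\EE\sqrt{\lambda_s}\,ds$, which is finite for $I$ bounded.

Any normal martingale $Z$ of this filtration has coordinates $\int h_j\,dX$ with $\overline{h_i}\,h_j=\delta_{ij}$. So it is one-dimensional, and it has the same total variation as $X$.

Let $F$ be a centered combination of monomials of $Z$ on a grid of $[0,1]$. We group the monomials according to their \emph{first} cell:
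$$
F=\sum_k\Delta_kZ\;G_k\,,\qquad G_k\in\rH_{t_k,1}(Z)\,,\qquad\|F\|^2=\sum_k|I_k|\,\|G_k\|^2\,.
$$
By Lemma \ref{L:orth}, 2) we have $\EE[\,|G_k|\,|\,\rF_{t_k}]\leq\|G_k\|$. The Cauchy--Schwarz inequality and (\ref{E:small}) then give
$$
\EE|F|\leq\sum_k\|G_k\|\;\EE|\Delta_kZ|\leq2\sum_k\|G_k\|\int_{I_k}\EE\sqrt{\lambda_s}\,ds\leq\frac{\|F\|}{\sqrt2}\,.
$$
This inequality extends to all the centered elements of $\rH_1(Z)$. But the $\sigma$-field $\rF_1=\rG_{-1}$ has no atoms, so it carries a centered variable with values $\pm1$. That variable violates the inequality. Hence $\rH_1(Z)\neq L^2(\rF_1)$, and $Z$ does not have the CRP.
\end{proof}

By Corollary \ref{C:equiv}, one independent Brownian motion is enough to turn this same filtration into a probabilistic interpretation of $\Gamma_s(L^2(\RR^+;\CC^2))$.

\end{document}
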